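\documentclass[a4paper,11pt,headings=small,abstract,numbers=endperiod]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{definition}
\newtheorem*{assumption}{Assumptions}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\fontsize{16}{19}\selectfont An elementary proof of the existence of Markovian
randomized equilibria in Dynkin games of war-of-attrition type}
\author{Claude}
\date{Autonomous unpublished manuscript}

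\begin{document}
\maketitle

\begin{abstract}
Two-player Dynkin games of war-of-attrition type for a linear diffusion have Markov-perfect
equilibria in randomized stopping times. This was proved by Christensen and Schultz and by
D\'ecamps, Gensbittel and Mariotti, in both cases through a topological study of the strategy
space. We give a short proof that needs no topology on strategies and no analysis of best
responses. The two equilibrium payoffs are constructed first, as continuous functions with
prescribed regions of concavity and convexity, using the theorems of Brouwer and
Arzel\`a--Ascoli. The strategies are then given by explicit formulas and verified with the
It\^o--Tanaka formula. One argument covers absorbing and natural boundaries.
\end{abstract}

{\small\noindent\textit{2020 MSC:} Primary 91A55; secondary 60G40, 91A15\\
\textit{key words:} Dynkin games, war of attrition, linear diffusion, Markov-perfect
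equilibria, generalized concavity.}

\section{Introduction}

This paper gives an elementary proof of the two existence theorems of Christensen and Schultz
\cite{CS} for stopping games driven by a linear diffusion.

\subsection{Stopping games of war-of-attrition type}

In a Dynkin game \cite{Dynkin}, two players watch a process $X$ and each of them may end the
game. Player $i$ receives $g_i(X)$ if she ends it and $f_i(X)$ if her opponent does so first.
The game is a war of attrition if $g_i\le f_i$. Nash equilibria in pure stopping times then
exist in great generality \cite{HZ}, but they need not be Markovian. Equilibria in first exit
times are known under additional conditions on the rewards \cite{Attard,DFM,MM}, and an
example in \cite{DGM} shows that they do not always exist. A general Markovian existence
theorem must therefore allow randomization.

\subsection{Markovian randomized equilibria}

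For a linear diffusion, a Markovian randomized stopping time is described by an open set $D$,
outside of which the player stops at once, and a Radon measure $\lambda$ on $D$, which is her
stopping rate with respect to local time \cite{DGM2}. We know of two proofs that equilibria of
this form exist.

Christensen and Schultz \cite{CS} restrict stopping to a finite grid and apply Kakutani's
theorem to a best response mapping. They refine the grid by means of a compactness theorem for
Markovian randomized times and continuity properties of the payoff functionals. This settles
the case of absorbing boundaries, and a second approximation gives the case of natural
boundaries. D\'ecamps, Gensbittel and Mariotti \cite{DGM} treat natural boundaries directly.
They show that the strategy space is a compact absolute retract and that a suitable best
response correspondence has a closed graph and contractible values, and they apply the
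Eilenberg--Montgomery theorem. Both proofs have to control limits of stopping rates that may
explode, together with the discontinuity of the payoffs at simultaneous stopping.

\subsection{Main contributions and structure of the paper}

We avoid both difficulties by never taking a limit of strategies. To see how, let $X$ be a
Brownian motion and ignore discounting. Where neither player stops at once, the equilibrium
payoff $u_i$ of player $i$ and the rate $\lambda_j$ of her opponent should satisfy
\begin{equation}\label{eq:heuristic}
  \tfrac12u_i''=(u_i-f_i)\,\lambda_j .
\end{equation}
However large $\lambda_j$ is, $u_i$ is then concave where it lies below $f_i$ and convex where
it lies above $f_i$. This alone bounds the modulus of continuity of $u_i$ in terms of that of
$f_i$. Moreover, \eqref{eq:heuristic} can be solved for $\lambda_j$, so the rates need not be
kept as unknowns. We eliminate them and are left with a few concavity and convexity conditions
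on $(u_1,u_2)$, each imposed on a set defined by strict inequalities. Such conditions are
preserved under uniform limits. The new ingredients are this system
(Definition~\ref{def:balanced}), the estimate (Lemma~\ref{lem:modulus}), and the observation
that every solution yields locally finite rates (Lemma~\ref{lem:rates}).

Several other ideas are borrowed. Approximation by finite grids is the starting point of
\cite{CS}. Our grid problem is a Wald--Bellman system as in \cite{CLN}, and we solve it in the
manner of Nash \cite{Nash} and Fink \cite{Fink}. Reading off a stopping rate from the
opponent's indifference condition is standard in explicit constructions \cite{CO,Steg}. Closest
to our formulation is the variational system for the two value functions in \cite{DGM2}, which
characterizes equilibria with discrete rates under structural assumptions on the rewards. The
reduction of discounting to concavity follows \cite{BL,DK}, and concavity and superharmonicity
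have been used for pure equilibria in \cite{Attard,MM}. The doubling of variables in
Lemma~\ref{lem:modulus} and the passage from a scheme to its limit are familiar from the theory
of viscosity solutions \cite{BaS,IL}. No result on stopping games or on optimal stopping is
used in the proofs.

Section~\ref{sec:setup} states the model and the theorems. Section~\ref{sec:balanced}, which
is deterministic, solves the system. Section~\ref{sec:equilibria} turns any solution into an
equilibrium.

\section{Setup and main results}\label{sec:setup}

We work in the setting of \cite{CS}. Let $I$ be an interval with endpoints
$-\infty\le a<b\le\infty$. Let $X$ be a regular diffusion on $I$, defined on a filtered space
$(\Omega,\f,(\f_t),\PR_x)$ with the usual hypotheses, that satisfies
\[
  dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,
\]
while it is in $(a,b)$. Here $W$ is an $(\f_t)$-Brownian motion, and $\mu:I\to\R$ and
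$\sigma:I\to(0,\infty)$ are continuous. (The Lipschitz condition of \cite{CS} will not be
needed.) We write $\eta_y$ for the hitting time of $y$ and $\tau^D$ for the first exit time
from $D$. The semimartingale local time $l^y_t$ is taken jointly continuous in $t\ge0$ and
$y\in(a,b)$.

Throughout, $i\in\{1,2\}$ and $j=3-i$. The randomization devices $E_1,E_2$ are standard
exponential variables, and $E_1$, $E_2$, $\f_\infty$ are independent. Let $(\f^i_t)$ be the
usual augmentation of $(\f_t\vee\sigma(E_i))$. The strategies of player $i$ are the randomized
stopping times, that is, the elements of the set $\ran(E_i)$ of all $(\f^i_t)$-stopping times.
Note that $W$ is an $(\f^i_t)$-Brownian motion and that $E_j$ is independent of $\f^i_\infty$.

\begin{definition}(Markovian randomized stopping time)\\
For a relatively open set $D\subset I$ and a nonnegative Radon measure $\lambda$ on $D$, put
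\[
  A^{D,\lambda}_t:=\int_D l^y_t\,\lambda(dy)+\infty\cdot\ind{\tau^D\le t},\qquad
  \tau^{D,\lambda}:=\inf\{t\ge0:A^{D,\lambda}_t\ge E_i\}.
\]
The set of these times is denoted by $\mathcal Z(E_i)\subset\ran(E_i)$.
\end{definition}

Let $g_i,f_i:I\to\R$ be continuous and let $r_i\ge0$. If player $i$ uses $\tau_i$ and her
opponent uses $\tau_j$, she receives
\[
  J^i(x,\tau_i,\tau_j):=\Ex_x\big[e^{-r_i\tau_i}g_i(X_{\tau_i})\ind{\tau_i\le\tau_j}
  +e^{-r_i\tau_j}f_i(X_{\tau_j})\ind{\tau_i>\tau_j}\big].
\]
Expressions of the form $e^{-r\tau}w(X_\tau)$ are read as $0$ on $\{\tau=\infty\}$.

\begin{definition}(Markov-perfect equilibrium)\\
A pair $(\tau_1,\tau_2)\in\mathcal Z(E_1)\times\mathcal Z(E_2)$ is a \emph{Markov-perfect
equilibrium} if $J^i(x,\tau,\tau_j)\le J^i(x,\tau_i,\tau_j)$ for both $i$, all $x\in I$ and
all $\tau\in\ran(E_i)$.
\end{definition}

\begin{assumption} The following conditions refer to both $i$ and all $x\in I$.
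\begin{itemize}
\item[(A)] $g_i\le f_i$.
\item[(B1)] $I$ is compact and both endpoints are absorbing.
\item[(B2)] $f_i=g_i$ at both endpoints.
\item[(C1)] $I$ is open and both endpoints are natural.
\item[(C2)] $\Ex_x[\sup_{t\ge0}e^{-r_it}|w(X_t)|]<\infty$ for $w=g_i$ and $w=f_i$.
\item[(C3)] $e^{-r_it}w(X_t)\to0$ $\PR_x$-a.s.\ as $t\to\infty$, for $w=g_i$ and $w=f_i$.
\end{itemize}
\end{assumption}

The two main results of \cite{CS} read as follows. We prove them together in
Section~\ref{sec:equilibria}.

\begin{theorem}\label{thm:absorbing}
If (A), (B1) and (B2) hold, the game has a Markov-perfect equilibrium.
\end{theorem}

\begin{theorem}\label{thm:natural}
If (A), (C1), (C2) and (C3) hold, the game has a Markov-perfect equilibrium.
\end{theorem}

\begin{remark}
Under (C3), the value $0$ at time $\infty$ is the limit of the discounted rewards. Under (B1),
absorption occurs in finite time almost surely, because $\sigma$ is bounded away from $0$ and
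$\mu$ is bounded. Our equilibrium strategies stop no later than that, so the convention at
$\infty$ plays no role there. By Fubini's theorem, an equilibrium also resists deviations to
mixtures of $(\f_t)$-stopping times in the sense of \cite{TV}.
\end{remark}

\section{Existence of balanced pairs}\label{sec:balanced}

In this section $[a,b]$ is regarded as a compact subset of $[-\infty,\infty]$. We are given
continuous functions $s_i,G_i,F_i:[a,b]\to\R$ such that
\begin{equation}\label{eq:data}
  s_i\text{ is strictly increasing},\qquad G_i\le F_i,\qquad G_i=F_i\text{ at $a$ and $b$}.
\end{equation}
They will later be obtained from $X$, $g_i$ and $f_i$. A function $v$ is called
\emph{$s_i$-concave} on an open set $O\subset(a,b)$ if $v\circ s_i^{-1}$ is concave near every
point of $s_i(O)$. The terms \emph{$s_i$-convex} and \emph{$s_i$-affine} are defined likewise.

\begin{definition}(balanced pair)\label{def:balanced}\\
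Let $v_1,v_2:[a,b]\to\R$ be continuous and set
\begin{equation}\label{eq:D}
  D_i:=\{v_i>G_i\}\cup\{v_j\ne F_j\}.
\end{equation}
The pair $(v_1,v_2)$ is \emph{balanced} if, for both $i$,
\begin{itemize}
\item[(V1)] $v_i\ge G_i$, with equality at $a$ and $b$;
\item[(V2)] $v_i$ is $s_i$-concave on $\{v_i<F_i\}$ and $s_i$-convex on $\{v_i>F_i\}$;
\item[(V3)] $v_i$ is $s_i$-concave on $\{v_j>G_j\}$ and $s_i$-affine on $\{v_j>G_j\}\cap D_i$.
\end{itemize}
\end{definition}

By (V1), all these sets are open subsets of $(a,b)$. The set $D_i$ will be the continuation
region of player $i$. She thus stops at once exactly where her payoff equals the first mover's
reward and her opponent's payoff equals the second mover's reward. Condition (V2) is the sign
information in \eqref{eq:heuristic}. Condition (V3) says that player $i$ faces an ordinary
stopping problem wherever her opponent strictly prefers to wait.

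\begin{proposition}\label{prop:balanced}
Under \eqref{eq:data} there exists a balanced pair.
\end{proposition}

The proof follows after two lemmas on finite grids.

\subsection{The discretized problem}

Let $U\subset[a,b]$ be a finite set containing $a$, $b$ and at least one further point. For an
inner point $x\in U\setminus\{a,b\}$ with neighbors $x^-<x<x^+$ in $U$, put
\[
  P_iv(x):=\frac{s_i(x^+)-s_i(x)}{s_i(x^+)-s_i(x^-)}\,v(x^-)
          +\frac{s_i(x)-s_i(x^-)}{s_i(x^+)-s_i(x^-)}\,v(x^+).
\]
Let $M$ be a common bound for $|G_1|,|G_2|,|F_1|,|F_2|$.

\begin{lemma}(balanced pairs on a grid)\label{lem:grid}\\
There are $v_1,v_2:U\to[-M,M]$ that satisfy (V1) on $U$ and, at every inner point and for both
$i$, the following conditions.
\begin{enumerate}[(i)]
\item If $v_i<F_i$, then $P_iv_i\le v_i$. If $v_i>F_i$, then $P_iv_i\ge v_i$.
\item If $v_j>G_j$, then $P_iv_i\le v_i$. Equality holds if in addition $v_i>G_i$ or
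$v_j\ne F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v_i=G_i$ at $a$ and $b$. At each inner point take as unknowns the values $v_i\in[-M,M]$
and stopping probabilities $p_i\in[0,1]$, $i=1,2$. Let
\[
  c_i:=p_jF_i+(1-p_j)P_iv_i
\]
be the value of waiting. The assignment
\[
  v_i\mapsto\max\{G_i,c_i\},\qquad p_i\mapsto\min\{1,(p_i+G_i-c_i)^+\}
\]
maps a finite-dimensional box continuously into itself, so it has a fixed point by Brouwer's
theorem. There $v_i=\max\{G_i,c_i\}$, which gives (V1). Moreover, $p_i=0$ if $c_i>G_i$, and
$p_i=1$ if $c_i<G_i$. Together with $G_j\le F_j$, this yields at every inner point
\begin{equation}\label{eq:three}
  v_i>G_i\ \Rightarrow\ p_i=0,\qquad
  p_i<1\ \Rightarrow\ v_i=c_i,\qquad
  p_i=1\ \Rightarrow\ v_j=F_j .
\end{equation}

(i) If $v_i\ne F_i$, then $p_j<1$ by \eqref{eq:three}. Consider the identity
\[
  (1-p_j)(P_iv_i-v_i)=(c_i-v_i)+p_j(v_i-F_i).
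\]
If $v_i<F_i$, both terms on the right are nonpositive. If $v_i>F_i$, then $v_i>G_i$, so the
first term vanishes, and the second is nonnegative.

(ii) If $v_j>G_j$, then $p_j=0$ and hence $P_iv_i=c_i\le v_i$. If also $v_i>G_i$ or
$v_j\ne F_j$, then \eqref{eq:three} gives $p_i<1$ and therefore $v_i=c_i$.
\end{proof}

\begin{lemma}(modulus of continuity)\label{lem:modulus}\\
Let $v_i$ be as in Lemma~\ref{lem:grid} and let $\eps,C\ge0$. If
\begin{equation}\label{eq:modulus}
  |F_i(x)-F_i(y)|\le\eps+C|s_i(x)-s_i(y)|\qquad\text{for all }x,y\in U,
\end{equation}
then \eqref{eq:modulus} also holds with $v_i$ in place of $F_i$.
\end{lemma}

\begin{proof}
We drop the index $i$. Suppose that $\Delta(x,y):=v(x)-v(y)-C|s(x)-s(y)|$ has a maximum larger
than $\eps$ on $U\times U$. Choose a maximizer $(x,y)$ for which $|s(x)-s(y)|$ is largest. Then
$x\ne y$, and \eqref{eq:modulus} shows that $v(x)>F(x)$ or $v(y)<F(y)$.

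In the first case $x$ is an inner point, and $Pv(x)\ge v(x)$ by Lemma~\ref{lem:grid}(i). Since
$y$ does not lie strictly between $x^-$ and $x^+$, the function $|s(\cdot)-s(y)|$ is affine in
$s$ on $\{x^-,x,x^+\}$. Hence $\Delta(x,y)$ is at most an average, with positive weights, of
$\Delta(x^-,y)$ and $\Delta(x^+,y)$. So $(x^-,y)$ and $(x^+,y)$ are both maximizers. One of
these pairs is farther apart than $(x,y)$, a contradiction. In the second case $Pv(y)\le v(y)$,
and the same argument applies to the variable $y$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof (of Proposition~\ref{prop:balanced})]
Choose grids $U_n$ such that $s_1(U_n)$ and $s_2(U_n)$ have mesh at most $1/n$. Let
$v^n_1,v^n_2$ be given by Lemma~\ref{lem:grid}, and extend $v_i^n$ to $[a,b]$ by $s_i$-affine
interpolation. Let $\eps>0$. As $F_i\circ s_i^{-1}$ is bounded and uniformly continuous, there
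is a $C$ for which \eqref{eq:modulus} holds on all of $[a,b]$. Lemma~\ref{lem:modulus} gives
\[
  |v^n_i(x)-v^n_i(y)|\le\eps+C\big(|s_i(x)-s_i(y)|+2/n\big),\qquad x,y\in[a,b].
\]
The bounded sequence of continuous functions $(v^n_i)_n$ is therefore equicontinuous. By the
Arzel\`a--Ascoli theorem, we may assume that $v^n_i\to v_i$ uniformly for both $i$. The limit
is continuous and satisfies (V1).

Let $x\in\{v_i<F_i\}$. There is an open interval $O\ni x$ on which $v^n_i<F_i$ for all large
$n$. By Lemma~\ref{lem:grid}(i), $P_iv_i^n\le v_i^n$ at all grid points in $O$. This means that
the piecewise affine function $v^n_i\circ s_i^{-1}$ is concave on $s_i(O)$, and so is its limit
$v_i\circ s_i^{-1}$. The other three sets in (V2) and (V3) are also defined by strict
inequalities, so the same argument applies to them, with the corresponding statement of
Lemma~\ref{lem:grid}.
\end{proof}

\section{Existence of equilibria: Absorbing and natural boundary}\label{sec:equilibria}

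From now on we assume (A) and either (B1), (B2) or (C1)--(C3).

\subsection{Change of scale}

Let $S$ be a scale function of $X$. Under (C1) there are two possibilities
\cite[Proposition~5.5.22]{KS}. If $S(I)=\R$, then $X$ visits every point at arbitrarily large
times. Otherwise $X$ converges almost surely to an endpoint. If $S(I)=\R$ and $r_i=0$, then
(C3) forces $g_i=f_i=0$, and we may replace $r_i$ by $1$ without changing the game. We can thus
assume that $r_i>0$ whenever $S(I)=\R$. In particular, under (C1),
\begin{equation}\label{eq:transient}
  e^{-r_it}\ind{X_t\in K}\to0\quad\text{a.s.\ as $t\to\infty$, for every compact }K\subset I.
\end{equation}

Write $\mathcal L_iu:=\frac12\sigma^2u''+\mu u'-r_iu$. We use the classical fundamental
solutions; see \cite[Section~4.6]{IM} or \cite[Part~I, II.10]{BS}. These are linearly
independent positive $C^2$ solutions $\psi_i,\varphi_i$ of $\mathcal L_iu=0$ on $(a,b)$, with
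$\psi_i$ nondecreasing and $\varphi_i$ nonincreasing, such that for $x,y\in(a,b)$
\begin{equation}\label{eq:laplace}
  \Ex_x\big[e^{-r_i\eta_y}\ind{\eta_y<\infty}\big]=
  \begin{cases}\psi_i(x)/\psi_i(y),&x\le y,\\ \varphi_i(x)/\varphi_i(y),&x\ge y.\end{cases}
\end{equation}
For $r_i=0$ they are $S-S(a+)$ and $S(b-)-S$, where either function is replaced by the constant
$1$ if it is infinite. Under (B1) the differential equation is regular on the compact interval
$I$, so both solutions extend to $I$. Their Wronskian vanishes nowhere on $I$. Set
\[
  h_i:=\psi_i+\varphi_i,\qquad s_i:=\psi_i/h_i,\qquad G_i:=g_i/h_i,\qquad F_i:=f_i/h_i .
\]
Then $h_i>0$ and $s_i'=(\psi_i'\varphi_i-\psi_i\varphi_i')/h_i^2>0$ on $I$. Since
$0\le s_i\le1$, the function $s_i$ extends continuously to $[a,b]$.

\begin{lemma}(boundary behavior)\label{lem:boundary}
\begin{enumerate}[(i)]
\item $G_i$ and $F_i$ extend continuously to $[a,b]$, and \eqref{eq:data} holds.
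\item Let $v$ be continuous on $[a,b]$ with $v=G_i$ at $a$ and $b$, and put $u:=h_iv$ on $I$.
Then $\{e^{-r_i\tau}u(X_\tau):\tau\in\ran(E_i)\}$ is uniformly integrable under each $\PR_x$.
Under (C1), moreover, $e^{-r_it}u(X_t)\to0$ a.s.\ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (B1) and (B2) both claims are immediate, as all functions are continuous on the compact
set $I$. Assume (C1)--(C3) and drop the index $i$.

(i) Let $w\in\{g,f\}$ and fix $x$. As $y\to b$ we have $\eta_y\to\infty$. By
\eqref{eq:laplace}, (C2), (C3) and dominated convergence,
\[
  \psi(x)\,\frac{|w(y)|}{\psi(y)}=\Ex_x\big[e^{-r\eta_y}|w(X_{\eta_y})|\big]\to0 .
\]
Hence $w/h$ tends to $0$ at $b$. The same holds at $a$, with $\varphi$ in place of $\psi$.

(ii) By (i), $v$ vanishes at $a$ and $b$. Given $\eps>0$, there are thus a compact $K\subset I$
and a constant $C$ such that
\[
  e^{-rt}|u(X_t)|\le\eps N_t+Ce^{-rt}\ind{X_t\in K},\qquad N_t:=e^{-rt}h(X_t).
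\]
Since $\mathcal Lh=0$, the process $N$ is a positive continuous local martingale and hence a
supermartingale. It follows that
$\Ex_x[e^{-r\tau}|u(X_\tau)|\mathbf 1_B]\le\eps h(x)+C\,\PR_x(B)$ for all $\tau$ and all events
$B$, which gives uniform integrability. The limit follows from $\sup_tN_t<\infty$ a.s.\ and
\eqref{eq:transient}.
\end{proof}

\subsection{Construction of the strategies}

By Lemma~\ref{lem:boundary}(i) and Proposition~\ref{prop:balanced} there is a balanced pair
$(v_1,v_2)$. Fix any such pair and put $u_i:=h_iv_i$ on $I$. Then $u_i\ge g_i$, and the open
sets \eqref{eq:D} become
\[
  D_i=\{u_i>g_i\}\cup\{u_j\ne f_j\}\subset(a,b).
\]

By (V2) and (V3), $V:=v_i\circ s_i^{-1}$ is concave or convex near each point of $s_i(D_j)$.
Since $u_i=h_i\,V(s_i)$ and $h_i,s_i$ are $C^2$, the function $u_i$ is locally Lipschitz on
$D_j$, and its left derivative $u_i'=h_i'V(s_i)+h_is_i'V'(s_i)$ is locally of bounded
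variation. So $u_i$ is locally a difference of convex functions on $D_j$, and
\[
  \nu_i(dy):=\tfrac12u_i''(dy)+\frac{\mu u_i'-r_iu_i}{\sigma^2}(y)\,dy
\]
is a signed Radon measure on $D_j$. The product rule and $h_is_i=\psi_i$ give
\[
  \nu_i=\tfrac12h_is_i'\,d(V'\circ s_i)
  +\frac{V(s_i)\,\mathcal L_ih_i+V'(s_i)\,(\mathcal L_i\psi_i-s_i\mathcal L_ih_i)}{\sigma^2}\,dy
  =\tfrac12h_is_i'\,d(V'\circ s_i).
\]
Thus $\nu_i$ is nonpositive, nonnegative or zero on any open subset of $D_j$ where $v_i$ is
$s_i$-concave, $s_i$-convex or $s_i$-affine, respectively.

On $D_j\cap\{u_j=g_j\}$ we have $u_i\ne f_i$, by the definition of $D_j$. We may therefore
define the stopping rate of player $j$ by
\begin{equation}\label{eq:rate}
  \lambda_j:=\frac{\ind{u_j=g_j}}{u_i-f_i}\;\nu_i\qquad\text{on }D_j,
\end{equation}
where the density is $0$ outside $\{u_j=g_j\}$.

\begin{lemma}(stopping rates)\label{lem:rates}\\
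$\lambda_j$ is a nonnegative Radon measure on $D_j$. The measure
$\kappa_i:=\nu_i+(f_i-u_i)\lambda_j$ is nonpositive on $D_j$ and vanishes on $D_i\cap D_j$.
\end{lemma}

\begin{proof}
If $K\subset D_j$ is compact, then $K\cap\{u_j=g_j\}$ is a compact subset of $\{u_i\ne f_i\}$.
So the density in \eqref{eq:rate} is bounded on $K$, and $\lambda_j$ is Radon. By (V2),
$\nu_i\le0$ on $\{u_i<f_i\}$ and $\nu_i\ge0$ on $\{u_i>f_i\}$, whence $\lambda_j\ge0$. Finally,
$\kappa_i=\ind{u_j>g_j}\nu_i$, and the last two claims are (V3).
\end{proof}

Our candidate is the pair $\tau_i:=\tau^{D_i,\lambda_i}\in\mathcal Z(E_i)$, $i=1,2$.

\subsection{Verification}

For a signed Radon measure $\nu$ on an open set $D\subset(a,b)$ and $t<\tau^D$, write
$L^\nu_t:=\int_Dl^y_t\,\nu(dy)$. This is a continuous process of locally finite variation on
$[0,\tau^D)$. Since $l^y$ increases only when $X=y$, we have
$w(X_t)\,dL^\nu_t=dL^{w\nu}_t$ for locally bounded Borel functions $w$. The It\^o--Tanaka
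formula and the occupation times formula \cite[Theorem~VI.1.5, Corollary~VI.1.6]{RY}, applied
up to the exit from compact subintervals of $D_j$, give
\begin{equation}\label{eq:tanaka}
  du_i(X_t)=(\sigma u_i')(X_t)\,dW_t+r_iu_i(X_t)\,dt+dL^{\nu_i}_t,\qquad t<\tau^{D_j}.
\end{equation}

\begin{proposition}\label{prop:verification}
Let $x\in I$ and $\tau\in\ran(E_i)$, and put
\[
  Z_\tau:=e^{-r_i\tau}u_i(X_\tau)\ind{\tau\le\tau_j}
          +e^{-r_i\tau_j}f_i(X_{\tau_j})\ind{\tau>\tau_j}.
\]
Then $\Ex_x[Z_\tau]\le u_i(x)$, with equality if $\tau\le\tau^{D_i}$.
\end{proposition}

\begin{proof}
Recall that $u_i=f_i$ outside $D_j$. If $x\notin D_j$, then $\tau_j=0$ and $Z_\tau=u_i(x)$. So
let $x\in D_j$, and write $\zeta:=\tau^{D_j}$ and $A:=A^{D_j,\lambda_j}$. Choose bounded open
intervals containing $x$ that increase to the component of $x$ in $D_j$ and whose closures lie
in that component. Let $T_n$ be the minimum of $n$ and the exit time from the $n$-th interval.
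Then $T_n<\zeta$ and $T_n\uparrow\zeta$.

We first prove the claim for $T:=\tau\wedge T_n$. On $[0,\zeta)$ the process
$A=L^{\lambda_j}$ is continuous, and $\PR_x(\tau_j>t\mid\f^i_\infty)=e^{-A_t}$. Conditioning on
$\f^i_\infty$ therefore gives $\Ex_x[Z_T]=\Ex_x[Y_T]$, where
\[
  Y_t:=e^{-r_it-A_t}u_i(X_t)+\int_0^te^{-r_iq-A_q}f_i(X_q)\,dA_q,\qquad t<\zeta .
\]
By \eqref{eq:tanaka} and integration by parts,
\[
  dY_t=e^{-r_it-A_t}\big((\sigma u_i')(X_t)\,dW_t+dL^{\kappa_i}_t\big).
\]
The stochastic integral up to $T$ has mean zero, because its integrand and $T$ are bounded. By
Lemma~\ref{lem:rates}, $L^{\kappa_i}$ is nonincreasing, and it vanishes up to time
$T\wedge\tau^{D_i}$. Hence
\begin{equation}\label{eq:local}
  \Ex_x[Z_{\tau\wedge T_n}]\le u_i(x),\qquad\text{with equality if }\tau\le\tau^{D_i}.
\end{equation}

Now let $n\to\infty$. On $\{\tau\wedge\tau_j<\zeta\}$ we have $Z_{\tau\wedge T_n}=Z_\tau$ for
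large $n$. On the complement we have $\tau_j=\zeta\le\tau$, and almost surely
\[
  Z_{\tau\wedge T_n}=e^{-r_iT_n}u_i(X_{T_n})\ \longrightarrow\
  e^{-r_i\zeta}u_i(X_\zeta)=Z_\tau .
\]
Indeed, if $\zeta<\infty$, this follows from continuity and $u_i(X_\zeta)=f_i(X_\zeta)$. The
event $\{\zeta=\infty\}$ is null under (B1), and under (C1) it is covered by
Lemma~\ref{lem:boundary}(ii). Finally,
\[
  |Z_{\tau\wedge T_n}|\le e^{-r_i(\tau\wedge T_n)}|u_i(X_{\tau\wedge T_n})|
  +\sup_{t\ge0}e^{-r_it}|f_i(X_t)| .
\]
The first term is uniformly integrable by Lemma~\ref{lem:boundary}(ii). The second is bounded
under (B1) and integrable under (C2). So we may pass to the limit in \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof (of Theorems~\ref{thm:absorbing} and~\ref{thm:natural})]
Let $x\in I$ and $\tau\in\ran(E_i)$. Since $g_i\le u_i$, Proposition~\ref{prop:verification}
gives
\[
  J^i(x,\tau,\tau_j)\le\Ex_x[Z_\tau]\le u_i(x).
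\]
We show that both inequalities are equalities for $\tau=\tau_i$. For the second, this follows
from $\tau_i\le\tau^{D_i}$. For the first, note that the open set $\{u_i>g_i\}$ is contained in
$D_i$ and is $\lambda_i$-null. Before $\tau^{D_i}$, the process $A^{D_i,\lambda_i}$ is
therefore constant near any time at which $X$ lies in this set. It can neither jump to $\infty$
nor reach the level $E_i>0$ for the first time at such a time. Hence
$u_i(X_{\tau_i})=g_i(X_{\tau_i})$ a.s.\ on $\{\tau_i<\infty\}$. We conclude that
$J^i(x,\tau_i,\tau_j)=u_i(x)\ge J^i(x,\tau,\tau_j)$, so $(\tau_1,\tau_2)$ is a Markov-perfect
equilibrium.
\end{proof}

\section{Discussion}

The proof shows somewhat more than existence. Every balanced pair yields an equilibrium, whose
payoffs are the continuous functions $h_iv_i$ and whose strategies are given by \eqref{eq:D}
and \eqref{eq:rate}. Simultaneous stopping needs no separate treatment, because $u_i=f_i$
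wherever player $j$ stops at once. Of (C1) we used only that $X$ never leaves $I$.

The method also has limits. It does not give the compactness theorems for Markovian randomized
times in \cite{CS,DGM}, which are of independent interest, and it makes no claim about the
convergence of the grid probabilities $p_i$. It relies on dimension one in
Lemma~\ref{lem:modulus} and in the It\^o--Tanaka formula. It relies on there being two players
in \eqref{eq:rate}, where the curvature of one payoff determines the rate of the only opponent.
For an existence result with more than two players we refer to \cite{DGM}.

\end{document}
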